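\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\X}{\mathfrak X}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\D}{\operatorname{D}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\title{\bfseries An elementary proof of the composition-factor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

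\begin{document}
\maketitle

\begin{abstract}
Auslander, Reiten and Smal{\o} conjectured that an Artin algebra is
representation-finite whenever composition factors distinguish its
indecomposable modules. The two recent proofs, by Chen, Chen, Wen and Xia
and by Le and Zhu, both rest on substantial earlier finiteness theorems.
We give a short proof, for all Artin algebras, that needs only textbook facts.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an Artin algebra with simple modules $S_1,\ldots,S_s$.
A composition series assigns to each finitely generated $A$-module $M$
the multiplicities $[M:S_1],\ldots,[M:S_s]$, and one may ask when these
numbers suffice to recognize an indecomposable module. Following
\cite{CCWX}, we say that $A$ satisfies $\X$ if nonisomorphic
indecomposable $A$-modules never have the same multiplicities.

Path algebras of Dynkin quivers have this property by Gabriel's theorem
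\cite{Gabriel}. So do representation-directed algebras \cite{Happel},
Artin algebras without short cycles \cite[Chapter~IX]{ARS}, and local
Nakayama algebras. Further examples are surveyed in \cite{CCWX}.
All of them are representation-finite, as predicted in
\cite[p.~409, Conjecture~(4)]{ARS}.

\begin{conjecture}
Property $\X$ forces an Artin algebra to be representation-finite.
\end{conjecture}

Over an algebraically closed field this follows from the second
Brauer--Thrall theorem \cite{Bautista}. After partial results of Blasco,
described in \cite{CCWX}, the general case was proved by Chen, Chen, Wen
and Xia \cite{CCWX} and independently by Le and Zhu \cite{LZ}.
The first proof replaces $A$ by an algebra over a field. For a finite
field it invokes Bongartz's representation embeddings \cite{Bongartz}.
For an infinite field it combines polynomial families of modules, a
$\mathbb Z^s$-grading, and Skowro\'nski's finiteness theorem for algebras
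whose indecomposable modules are bricks. The second proof describes
modules through comma categories and factorization categories, shows that
the associated quadratic forms are weakly positive, and then appeals to
Simson's criterion for finite prinjective type.

Our purpose is to give a short proof that uses none of these theorems.

\begin{theorem}\label{main}
Every Artin algebra satisfying $\X$ is representation-finite.
\end{theorem}

The central case is that in which no simple module has self-extensions.
Fix a simple module $S$. Each module $M$ is an extension of some $V=S^m$
by a module $U$ with $\Hom_A(U,S)=0$. Counting orbits shows that the Tits
form $q(U,V)$ of this extension problem is positive. We compare $q(U,V)$
with the endomorphism ring of $M$, and use the comparison twice. First,
a shortest indecomposable nonbrick would give $q\le0$, so all
indecomposable modules are bricks. Second, for a suitable $S$ and by
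induction on the algebra, $q$ is a form in finitely many variables. It
therefore grows quadratically, while the endomorphism ring of a brick
grows at most linearly. This bounds the indecomposable modules.
The general case is reduced to this one by a single $\mathbb Z$-grading,
in which the self-extensions of simple modules have nonzero degree.

Several ingredients come from the two earlier proofs. From \cite{CCWX}
we take the analysis of a shortest nonbrick, the structure of the
primitive corners, and the plan of passing to a graded algebra and
bounding supports. The orbit count and the transitivity argument in
Lemma~\ref{structure}(3) appear in \cite{LZ}. Reducing an algebra to a
matrix problem over a proper quotient is a classical device; see
\cite{RingelReport}. The new points are the comparison just described,
which replaces the theorems of Bongartz, Skowro\'nski and Simson, and the
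short arguments for Lemma~\ref{replacement} and
Proposition~\ref{support}, which replace the cleft extensions and the
multigrading of \cite{CCWX}. Every borrowed lemma is proved below.
Beyond standard homological algebra, we use the Krull--Schmidt theorem,
the Harada--Sai lemma, the description of modules over Nakayama algebras,
and Burnside's orbit formula.

Section~\ref{sec:prelim} contains the preliminary lemmas, and
Section~\ref{sec:reduction} the reduction to graded algebras.
Section~\ref{sec:finite} deals first with algebras without simple
self-extensions and then with graded algebras. Theorem~\ref{main} is
deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We fix notation and prove five lemmas on extensions, quadratic forms,
orbits and gradings.

\subsection{Artin algebras}

Throughout, $R$ is a commutative artinian ring and $A$ is an Artin
$R$-algebra with radical $J$. Modules are finitely generated left modules,
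and maps are composed from right to left. We write $\ell$ for composition
length, $\ell_R$ for length over $R$, and $\D$ for the standard duality.
A module is a \emph{brick} if its endomorphisms form a division ring.
We say that $A$ has \emph{no loops} if $\Ext_A^1(S,S)=0$ for every simple
module $S$. Property $\X$ is inherited by quotient algebras, by Morita
equivalent algebras and, through $\D$, by the opposite algebra.

Pushout and pullback make $\Ext_A^1(X,Y)$ an
$\End_A(Y)$-$\End_A(X)$-bimodule. For a class $w$ in it, let
$0\to Y\to E(w)\to X\to0$ be a representing sequence.

\begin{lemma}\label{extension}
Let $w,w'\in\Ext_A^1(X,Y)$.

$(1)$ If $\Hom_A(Y,X)=0$ and $E(w)\cong E(w')$, then $w'=awb$ for some
automorphisms $a$ of $Y$ and $b$ of $X$.

$(2)$ Suppose that $X$ and $Y$ are indecomposable, that $w\ne0$, and that
every endomorphism of $E(w)$ preserves $Y$, as is the case when
$\Hom_A(Y,X)=0$. Then $E(w)$ is indecomposable.
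\end{lemma}

\begin{proof}
$(1)$ An isomorphism and its inverse both preserve $Y$, so they induce
automorphisms of $Y$ and of $X$.

$(2)$ Let $E(w)=E_1\oplus E_2$. Then $Y=(Y\cap E_1)\oplus(Y\cap E_2)$, so
we may assume $Y\subseteq E_1$. Now $X\cong(E_1/Y)\oplus E_2$, and
$E_1\ne Y$ because $w\ne0$. Hence $E_2=0$.
\end{proof}

The next lemma is essentially \cite[Lemmas~2.1 and~2.2]{CCWX}. The use of
an endomorphism with smallest image goes back to Ringel
\cite{RingelBricks}.

\begin{lemma}\label{nonbrick}
Suppose that $A$ satisfies $\X$ and that some indecomposable module is not
a brick. Then there is a brick $K$ such that $\Ext_A^1(K,K)\ne0$ and
$\Ext_A^1(U,K)=0$ for every proper submodule $U$ of $K$.
\end{lemma}

\begin{proof}
Let $M$ be a shortest indecomposable nonbrick. We first show:
\begin{equation}\label{vanishing}
 \text{if $Y$ is indecomposable, $X$ embeds in $Y$ and
 $\ell(X)+\ell(Y)<\ell(M)$, then $\Ext_A^1(X,Y)=0$.}
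\end{equation}
We may assume that $X$ is indecomposable. Suppose that
$0\to Y\to E\to X\to0$ does not split. For $a\in\End_A(E)$, the composite
$Y\to E\xrightarrow{a}E\to X\hookrightarrow Y$ is not invertible, so it
is zero, $Y$ being a brick. Thus $a$ preserves $Y$, and $E$ is
indecomposable by Lemma~\ref{extension}(2). But
$E\to X\hookrightarrow Y\to E$ is nonzero with square zero. This
contradicts the choice of $M$ and proves \eqref{vanishing}.

Choose a nonzero noninvertible $f\in\End_A(M)$ whose image $I$ is as short
as possible, and put $K=\ker f$. As $f$ is nilpotent, minimality gives
$f^2=0$, so $I\subseteq K$. Choose a projection $K\to Y$ onto an
indecomposable summand that is nonzero on $I$. Minimality, applied to
$M\to I\to Y\subseteq M$, shows that $I$ embeds in $Y$. If $Y\ne K$, then
$\Ext_A^1(M/K,Y)=0$ by \eqref{vanishing}. The projection then extends to
$M$ and splits off $Y$, which is impossible. So $K$ is indecomposable.
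The same argument for $\D f$ shows that $M/I$ is indecomposable.

The bricks $K$ and $M/I$ have the same composition factors, so they are
isomorphic. The natural map $K\to M/I$ has nonzero kernel $I$, so it is
zero, and $K=I$. Thus $M$ is a nonsplit extension of $K$ by $K$. Since
$\ell(M)=2\ell(K)$, the last assertion follows from \eqref{vanishing}.
\end{proof}

\subsection{Quadratic forms and orbits}

For a real vector $x$ with nonnegative entries, let $\|x\|$ be the sum of
its entries. The following observation is classical; compare \cite{Drozd}.

\begin{lemma}\label{growth}
Let $Q$ be a quadratic form with integer coefficients that is positive on
$\mathbb Z_{\ge0}^n\setminus\{0\}$. Then there is $\varepsilon>0$ such
that $Q(x)\ge\varepsilon\|x\|^2$ for all $x\in\mathbb R_{\ge0}^n$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the minimum of $Q$ on the simplex
$\{x\ge0:\|x\|=1\}$, attained at $y$. Restrict $Q$ to the affine span of
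the face containing $y$ in its relative interior. The critical points of
this restriction form an affine subspace that contains $y$ and is defined
by rational linear equations, and $Q$ is constant on it. This subspace
has rational points arbitrarily close to $y$. So $Q$ takes the value
$\varepsilon$ at a rational point of the simplex, and $\varepsilon>0$.
\end{proof}

For infinite fields the next lemma is Tits' dimension argument. The use of
Burnside's formula for finite fields is as in \cite[Proposition~3.6]{LZ}.

\begin{lemma}\label{orbits}
Let $F_1,F_2$ be nonzero finite-dimensional algebras over a field $k$, and
let $W$ be a finite-dimensional $F_1$-$F_2$-bimodule on which $k$ acts
centrally. Let $o_n$ be the number of orbits of
$\GL_n(F_1)\times\GL_n(F_2)$ on the matrix space $W^{n\times n}$. If
$\dim W\ge\dim F_1+\dim F_2$, then $\sum_{n\ge1}2^{-n}o_n=\infty$.
\end{lemma}

\begin{proof}
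Let $k$ be infinite, and fix a basis of $F_1$. In a point $awb$ of the
orbit of $w\in W$, we can move a scalar from $a$ to $b$ so that some
coordinate of $a$ is $1$. The orbit is therefore covered by the images of
finitely many polynomial maps in $\dim F_1+\dim F_2-1<\dim W$ variables.
The coordinates of each such map are algebraically dependent, so the orbit
lies in the zero set of a nonzero polynomial. Finitely many such sets
cannot cover $W$. Hence $o_1=\infty$.

Let $k$ be finite. Burnside's formula reads
$o_n=\sum_g\#\mathrm{Fix}(g)/\#C(g)$, where $g$ runs over representatives
of the conjugacy classes and $C(g)$ is the centralizer. Take $g=(c,c)$
with $c\in\GL_n(k)$, and let $Z$ be the centralizer of $c$ in
$k^{n\times n}$. Then $\mathrm{Fix}(g)=W\otimes_kZ$ and
$C(g)\subseteq(F_1\times F_2)\otimes_kZ$, so the class of $g$ contributes
at least $1$. This class determines the characteristic polynomial $\chi$
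of $c$, because $c$ acts on the $k$-space $F_1^n$ with characteristic
polynomial $\chi^{\dim F_1}$. There are at least $2^{n-1}$ possibilities
for $\chi$, so $o_n\ge2^{n-1}$.
\end{proof}

\subsection{Graded algebras}

Let $\Lambda=\bigoplus_{n\ge0}\Lambda_n$ be a graded Artin $R$-algebra.
For a $\mathbb Z$-graded module $M$, put $\supp M=\{n:M_n\ne0\}$ and
define the shift $M(d)$ by $M(d)_n=M_{n-d}$. The subscript $\gr$ refers to
the category of graded modules and maps of degree zero. The graded modules
with support in $[0,n]$ are exactly the modules over the lower triangular
matrix algebra
\[
 \Lambda^{[n]}=(\Lambda_{p-q})_{0\le p,q\le n}.
\]
In particular, the Krull--Schmidt theorem holds for graded modules. So
does the Harada--Sai lemma \cite[Section~VI.1]{ARS}: a composite of
$2^b-1$ nonisomorphisms between indecomposables of length at most $b$ is
zero.

The following facts are due to Gordon and Green \cite{GG1,GG2}. We include
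a proof, whose second half is Auslander's argument for representation
dimension two \cite{Auslander}.

\begin{lemma}\label{graded}
$(1)$ An indecomposable graded $\Lambda$-module remains indecomposable
when the grading is forgotten. If two such modules become isomorphic, then
one is isomorphic to a shift of the other.

$(2)$ If there are only finitely many indecomposable graded
$\Lambda$-modules up to isomorphism and shift, then $\Lambda$ is
representation-finite.
\end{lemma}

\begin{proof}
$(1)$ Let $G_1,\ldots,G_r$ be indecomposable graded modules, none
isomorphic to a shift of another. Put $G=\bigoplus_jG_j$ and
$\Gamma=\End_\Lambda(G)$. Every element of $\Gamma$ is a sum of
homogeneous maps $G_i\to G_j$. The noninvertible ones span an ideal
$\mathfrak r$, which is nilpotent by the Harada--Sai lemma. An invertible
one has $i=j$, and it has degree zero because supports are finite. Thus
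$\Gamma/\mathfrak r$ is the product of the division rings
$\End_\gr(G_j)/\rad\End_\gr(G_j)$. Hence $\mathfrak r=\rad\Gamma$, and the
$G_j$ are indecomposable and pairwise nonisomorphic as ungraded modules.

$(2)$ Let the $G_j$ be a complete list. Then every graded module,
including $\Lambda$ and $\D\Lambda$, lies in $\add G$. Since $\mathfrak r$
has homogeneous generators, each simple right $\Gamma$-module is the
cokernel of $\Hom_\Lambda(G,g)$ for a degree-zero map $g$ between graded
modules. The kernel of $g$ is graded as well, so this simple module has
projective dimension at most two. Thus $\Gamma$ has global dimension at
most two. For any $\Lambda$-module $M$, an injective copresentation of $M$
exhibits $\Hom_\Lambda(G,M)$ as the kernel of a map between projective
$\Gamma$-modules. It is therefore projective. As $G$ is a generator,
$\Hom_\Lambda(G,-)$ is fully faithful, and so $M\in\add G$.
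\end{proof}

\section{Reduction to graded algebras}\label{sec:reduction}

In this section $A$ is basic and satisfies $\X$. Write
$1=e_1+\cdots+e_s$ with primitive orthogonal idempotents, $e_i$
corresponding to $S_i$. Put
\[
 B_i=e_iAe_i,\quad N_i=\rad B_i,\quad
 B=\bigoplus_iB_i,\quad N=\bigoplus_iN_i,\quad
 H=\bigoplus_{i\ne j}e_iAe_j.
\]
Thus $A=B\oplus H$. Let $\lambda_i$ be the Loewy length of $B_i$.

The relations below are found in \cite[Lemmas~3.1--3.3]{CCWX} and in
\cite[Section~5]{LZ}. For $(1)$ and $(2)$ we follow \cite{CCWX}.

\begin{lemma}\label{structure}
$(1)$ $e_iAe_jAe_i=0$ for $i\ne j$. Hence $H$ is an ideal and each $B_i$
is a quotient of $A$.

$(2)$ Each $B_i$ is uniserial as a left and as a right module over itself.

$(3)$ $HN=0=NH$. Hence $N$ is an ideal of $A$.
\end{lemma}

\begin{proof}
Suppose that the top and the socle of a module $M$ are both isomorphic to
a simple module $S$. We claim that $M$ is uniserial with all composition
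factors isomorphic to $S$. If $M$ is not simple, then $\rad M$ and
$M/\soc M$ are indecomposable with the same composition factors, so they
are isomorphic. Thus $\rad M$ also has top and socle $S$, and the claim
follows by induction.

$(1)$ Given $0\ne y\in B_i$, let $L$ be maximal among the submodules of
$Ae_i$ not containing $y$. Then $Ae_i/L$ has top and socle $S_i$. By the
claim, $e_jAe_i\subseteq L$, and so $y\notin e_iAe_jAe_i$.

$(2)$ The $B_i$-modules $B_i$ and $\D B_i$ are indecomposable of the same
length, so they are isomorphic. Thus $B_i$ has simple socle, and the claim
applies. The same holds for the opposite algebra.

$(3)$ Put $\Omega=He_i$, so that $e_i\Omega=0$ and $Ae_i/\Omega=B_i$. Let
$p:\Omega\to Y$ be a projection onto an indecomposable summand. Then
$\Hom_A(Y,B_i)=0=\Hom_A(Ae_i,Y)$, and so
$\Ext_A^1(B_i,Y)=\Hom_A(\Omega,Y)$. The endomorphisms of $B_i$ are the
right multiplications by elements $x\in B_i$. They act on this group by
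composition with the right multiplications $\rho_x:\Omega\to\Omega$.

Suppose that $p\rho_x\ne0$ for some $x\in N_i$. By
Lemma~\ref{extension}(2) and $\X$, the classes $p$ and $p\rho_x$ have
isomorphic middle terms. Lemma~\ref{extension}(1) gives $p=ap\rho_y$ with
$a\in\End_A(Y)$ and $y\in N_i$. Then $p=a^np\rho_y^n=0$ for large $n$,
which is absurd. Hence $\Omega N_i=0$ for all $i$, that is, $HN=0$.
The opposite algebra gives $NH=0$.
\end{proof}

\begin{definition}
A basic algebra $A$ satisfying $\X$ is \emph{loop-graded} if it has a
grading $A=\bigoplus_{n\ge0}A_n$ such that $A_0$ contains $H$ and the
$e_i$, and $N^n=\bigoplus_{m\ge n}A_m$ for all $n\ge1$.
\end{definition}

An algebra such as $\mathbb Z/p^2$ has no such grading, but we may pass to
the associated graded algebra. This is a form of \cite[Lemma~3.4]{CCWX}.

\begin{lemma}\label{replacement}
The Artin $R$-algebra $A'=A/N\oplus N/N^2\oplus N^2/N^3\oplus\cdots$
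satisfies $\X$ and is loop-graded. It is representation-finite if and only
if $A$ is.
\end{lemma}

\begin{proof}
We have $A'=B'\oplus H$, where $B'=\prod_iB_i'$ and
$B_i'=\bigoplus_{n\ge0}N_i^n/N_i^{n+1}$, with $N_i^0=B_i$. The radical
$N'$ of $B'$ is the part of positive degree. It annihilates $H$ on both
sides, and $B'/N'=B/N=:\Delta$. It suffices to find a bijection between
the isomorphism classes of $A$-modules and of $A'$-modules that respects
direct sums and composition multiplicities.

Both $B_i$ and $B_i'$ are local Nakayama algebras. By
\cite[Theorem~VI.2.1]{ARS}, the indecomposable modules over $B$ and $B'$
are
\[
 X_{ip}=B_i/N_i^p\quad\text{and}\quad X'_{ip}=B_i'/(\rad B_i')^p
 \qquad(1\le i\le s,\ 1\le p\le\lambda_i),
\]
respectively. Both have top $B_i/N_i$ and socle $N_i^{p-1}/N_i^p$. Let $X$
be a direct sum of modules $X_{ip}$, and let $X'$ be the corresponding sum
of the $X'_{ip}$. Then $X$ and $X'$ have the same top $T$, the same socle
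$L$, and the same canonical map $\iota:L\to T$.

Since $HN=0=NH$, extending the action of $B$ on $X$ to $A$ amounts to
choosing a $\Delta$-linear map $\mu:H\otimes_\Delta T\to L$ with
\[
 \mu\bigl(h\otimes\iota\mu(h'\otimes t)\bigr)=\mu(hh'\otimes t)
 \qquad(h,h'\in H,\ t\in T).
\]
The same maps $\mu$ describe the extensions of the action of $B'$ on $X'$
to $A'$. Call the resulting modules $X_\mu$ and $X'_\mu$. A $B$-linear map
$f:X\to X$ is an isomorphism $X_\mu\to X_\nu$ exactly when the induced
maps $f_T$ on $T$ and $f_L$ on $L$ are bijective and
$f_L\mu=\nu(1\otimes f_T)$. The same is true for $X'$.

Now $X$ and $X'$ give rise to the same pairs $(f_T,f_L)$. Indeed, this can
be checked on the components $X_{ip}\to X_{iq}$. Each layer
$N_i^{p-1}/N_i^p$ is one-dimensional over $B_i/N_i$ on both sides, so over
either algebra the pairs that occur are the following:
\begin{itemize}
\item for $p>q$, $f_T$ is any $\Delta$-linear map and $f_L=0$;
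\item for $p<q$, $f_T=0$ and $f_L$ is any $\Delta$-linear map;
\item for $p=q$, both are right multiplication by one arbitrary element
of $B_i/N_i$.
\end{itemize}
Thus $X_\mu\cong X_\nu$ if and only if $X'_\mu\cong X'_\nu$, and
$X_\mu\mapsto X'_\mu$ is a bijection on isomorphism classes. It respects
direct sums. It respects multiplicities because
$[X_\mu:S_i]=\ell_{B_i}(e_iX)=\ell_{B_i'}(e_iX')$.
\end{proof}

\section{Two finiteness results}\label{sec:finite}

We first prove the theorem for algebras without loops. We then apply that
case to the graded modules over a loop-graded algebra.

\subsection{Algebras without loops}

In this subsection $A$ satisfies $\X$ and has no loops. Fix a simple
module $S$. For $V\in\add S$ and a module $U$ with $\Hom_A(U,S)=0$, define
\[
 q(U,V)=\ell_R\End_A(U)+\ell_R\End_A(V)-\ell_R\Ext_A^1(V,U).
\]

\begin{lemma}\label{positive}
We have $q(U,V)>0$ unless $U=V=0$.
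\end{lemma}

\begin{proof}
Let $c_n$ be the number of isomorphism classes of modules of length $n$.
By $\X$, at most $(n+1)^s$ of them are indecomposable. Hence, for $0<t<1$,
\begin{equation}\label{count}
 \sum_{n\ge0}c_nt^n=\prod_{X\text{ indecomposable}}
 \bigl(1-t^{\ell(X)}\bigr)^{-1}<\infty .
\end{equation}

Suppose that $q(U,V)\le0$ and $d=\ell(U\oplus V)>0$. Then
$W=\Ext_A^1(V,U)$ is nonzero. The annihilator $\mathfrak m$ of $S$ in $R$
is a maximal ideal, and it kills $W$. So $W$ is a bimodule over the
$R/\mathfrak m$-algebras $F_1=\End_A(U)/\mathfrak m\End_A(U)$ and
$F_2=\End_A(V)$, and $\dim W\ge\dim F_1+\dim F_2$. By
Lemma~\ref{extension}(1), classes in different orbits on
$W^{n\times n}=\Ext_A^1(V^n,U^n)$ have nonisomorphic middle terms. Thus
$o_n\le c_{nd}$, and Lemma~\ref{orbits} contradicts \eqref{count} for
$t=2^{-1/d}$.
\end{proof}

For a module $M$, let $U_M$ be the intersection of the kernels of all maps
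$M\to S$, and put $V_M=M/U_M\in\add S$. Since $\Ext_A^1(S,S)=0$, we have
$\Hom_A(U_M,S)=0$. The next lemma is the comparison on which the proof
turns.

\begin{lemma}\label{comparison}
For every module $M$ we have $q(U_M,V_M)\le\ell_R\End_A(M)$. If
$\Ext_A^1(U_M,M)=0$, then
\[
 q(U_M,V_M)\le\ell_R\End_A(M)-\ell_R\Ext_A^1(M,M).
\]
\end{lemma}

\begin{proof}
Write $U=U_M$ and $V=V_M$, and let $w$ be the class of
$0\to U\to M\to V\to0$. Consider
\[
 \delta:\End_A(U)\oplus\End_A(V)\longrightarrow\Ext_A^1(V,U),
 \qquad(a,b)\longmapsto aw-wb.
\]
Then $q(U,V)=\ell_R(\ker\delta)-\ell_R(\coker\delta)$. The kernel consists
of the pairs induced by endomorphisms of $M$, so it is a quotient of
$\End_A(M)$. This gives the first inequality.

The composite $\Ext_A^1(V,U)\to\Ext_A^1(V,M)\to\Ext_A^1(M,M)$ vanishes on
the image of $\delta$, because $w$ splits when pushed out along $U\to M$
and when pulled back along $M\to V$. The first map is surjective since
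$\Ext_A^1(V,V)=0$, and the second is surjective if $\Ext_A^1(U,M)=0$.
In that case $\Ext_A^1(M,M)$ is a quotient of $\coker\delta$.
\end{proof}

\begin{proposition}\label{noloops}
If $A$ satisfies $\X$ and has no loops, then every indecomposable
$A$-module is a brick and $A$ is representation-finite.
\end{proposition}

\begin{proof}
Suppose that some indecomposable module is not a brick. Take $K$ as in
Lemma~\ref{nonbrick}, and let $S$ be a simple quotient of $K$. Then
$U_K\ne K$, so $\Ext_A^1(U_K,K)=0$. Also $\Ext_A^1(K,K)$ is a nonzero
vector space over the division ring $\End_A(K)$. Lemma~\ref{comparison}
gives $q(U_K,V_K)\le0$, contrary to Lemma~\ref{positive}.

We prove finiteness by induction on $\ell_R(A)$, the case $A=0$ being
trivial. Both hypotheses pass to quotient algebras. Choose $0\ne z\in A$
with $zJ=0$. Multiplying on the right by a suitable primitive idempotent
$e$, we may assume $z=ze$. Now take $S=Ae/Je$. If $\Hom_A(U,S)=0$, then
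$eU\subseteq JU$, so $zU=0$ and $U$ is a module over $A/AzA$. By
induction, there are only finitely many indecomposable modules
$U_1,\ldots,U_r$ with $\Hom_A(U_j,S)=0$. Therefore
\[
 Q(x_0,\ldots,x_r)=q\bigl(U_1^{x_1}\oplus\cdots\oplus U_r^{x_r},
 S^{x_0}\bigr)
\]
is a quadratic form with integer coefficients. By Lemmas~\ref{positive}
and~\ref{growth}, there is $\varepsilon>0$ with
$Q(x)\ge\varepsilon\|x\|^2$ for all $x\ge0$.

Let $M$ be indecomposable, and let $x$ record the multiplicities of the
summands of $V_M$ and $U_M$. As $M$ is a nonzero vector space over
$\End_A(M)$, Lemma~\ref{comparison} yields
\[
 \varepsilon\|x\|^2\le Q(x)\le\ell_R\End_A(M)\le\ell_R(M)\le C\|x\|,
\]
where $C=\ell_R(S\oplus U_1\oplus\cdots\oplus U_r)$. So only finitely many
vectors $x$ occur. Each determines the composition factors of $M$, and
hence determines $M$ by $\X$.
\end{proof}

\subsection{Loop-graded algebras}

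In this subsection $A$ is loop-graded, and we use the notation of
Section~\ref{sec:reduction}. Note that $A$ is generated by $A_0$ and
$A_1$. We regard each $S_i$ as a graded module in degree zero.

\begin{lemma}\label{window}
For each $n$, there are only finitely many indecomposable graded
$A$-modules with support in $[0,n]$, up to isomorphism. For every
indecomposable graded module $M$, the ring $\End_\gr(M)$ is a division
ring.
\end{lemma}

\begin{proof}
The algebra $A^{[n]}$ has no loops, because its primitive corners are the
division rings $e_iA_0e_i$. Consider two indecomposable graded modules
with the same graded composition factors. By Lemma~\ref{graded}(1) and
$\X$, they differ by a shift. Their supports are equal, so the shift is
zero. Thus $A^{[n]}$ satisfies $\X$, and Proposition~\ref{noloops}
applies. Finally, any graded module has a shift supported in some $[0,n]$.
\end{proof}

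It remains to bound the supports. The endomorphism used in the first step
below is modelled on Claim~6 in the proof of \cite[Proposition~4.5]{CCWX}.

\begin{proposition}\label{support}
Every indecomposable graded $A$-module $M$ satisfies
\[
 \max\supp M-\min\supp M\le\lambda_1+\cdots+\lambda_s.
\]
\end{proposition}

\begin{proof}
Fix $i$, and put $e=e_i$, $U=A(1-e)M$ and $V=M/U$. By
Lemma~\ref{structure}, $N_iU=0$ and $V$ is a graded $B_i$-module. We show
in Steps 1 and 2 that $\supp V$ has at most $\lambda_i$ elements.

Assume $V\ne0$ and decompose it into indecomposable graded modules. By
Lemma~\ref{graded}(1), each summand has simple top. It is therefore a
shift of some $B_i/N_i^p$, and its support is an interval of
$p\le\lambda_i$ integers. Let $a=\min\supp V$, and choose a summand $Z$
with support $[a,b]$ and with $b$ as large as possible.

\smallskip
\noindent\emph{Step 1. We have $V=V'\oplus V''$ with $\supp V'=[a,b]$ and
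$V''$ in degrees greater than $b$.}

Otherwise some summand $Z'$ has support $[c,d]$ with $c\le b<d$, and then
$a<c$ by the choice of $Z$. Lift a generator of $Z$ to $v\in eM_a$. Then
$N_i^{b-a+1}v\subseteq U$, so $N_i^{b-a+2}v=0$. Since $a<c\le b$, there is
a nonzero $y\in N_i^{c-a}v$ of degree $c$. It satisfies
\[
 ey=y,\qquad Hy=0,\qquad N_i^{d-c+1}y\subseteq N_i^{d-a+1}v=0.
\]
Hence $Ay$ is a graded quotient of $Z'\cong(B_i/N_i^{d-c+1})(c)$. The
composite $M\to V\to Z'\to Ay\subseteq M$ is a nonzero endomorphism of
degree zero. Its image lies in $NM\ne M$, contrary to Lemma~\ref{window}.

\smallskip
\noindent\emph{Step 2. We have $V''=0$.}

Let $Y$ be an indecomposable graded summand of $U$. Then $Y=A(1-e)Y$, so
$\Hom_A(Y,S_i)=0$. We claim that $\Ext^1_\gr(S_i(d),Y)\ne0$ for at most
one $d$. Let $E$ and $E'$ be nonsplit graded extensions of $S_i(d)$ and
$S_i(d')$ by $Y$. They remain nonsplit as ungraded extensions, since the
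degree-zero part of a section is a section. By Lemmas~\ref{graded}(1)
and~\ref{extension}(2) they are indecomposable, so $\X$ and
Lemma~\ref{graded}(1) give $E'\cong E(n)$ for some $n$. This isomorphism
restricts to $Y=A(1-e)E'\cong A(1-e)E(n)=Y(n)$. Hence $n=0$, and then
$d=d'$.

The graded composition factors of $V'$ and $V''$ are shifts of $S_i$, and
they have none in common. By the claim, one of $\Ext^1_\gr(V',Y)$ and
$\Ext^1_\gr(V'',Y)$ is zero. Sorting the summands $Y$ accordingly gives
$U=U'\oplus U''$ with
\[
 \Ext^1_\gr(V',U'')=0=\Ext^1_\gr(V'',U').
\]
So $M$ is the direct sum of an extension of $V'$ by $U'$ and an extension
of $V''$ by $U''$. As $M$ is indecomposable and $V'\ne0$, we get $V''=0$.

\smallskip
\noindent\emph{Step 3. Conclusion.}

Let $\min\supp M\le n<\max\supp M$. Then $A_1M_n\ne0$, for otherwise
$M=M_{\le n}\oplus M_{>n}$ would be a decomposition into submodules. Thus
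$N_iM_n\ne0$ for some $i$. Since $N_i$ annihilates $A(1-e_i)M$, the
integer $n$ lies in the support of $M/A(1-e_i)M$. By Steps 1 and 2, each
$i$ accounts for at most $\lambda_i$ values of $n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The theorem follows by applying the results of Section~\ref{sec:finite}
to the algebra constructed in Section~\ref{sec:reduction}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be an Artin algebra satisfying $\X$. By Morita equivalence we may
assume that $A$ is basic, and by Lemma~\ref{replacement} that it is
loop-graded. Proposition~\ref{support} shows that every indecomposable
graded module has a shift with support in
$[0,\lambda_1+\cdots+\lambda_s]$. By Lemma~\ref{window}, there are
therefore only finitely many indecomposable graded modules up to
isomorphism and shift. Lemma~\ref{graded}(2) shows that $A$ is
representation-finite.
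\end{proof}

\end{document}
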